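# An elementary proof of the functional central limit theorem for Horvitz–Thompson estimators with noisy functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Degras and Josserand estimated the mean of a finite population of curves by smoothing noisy measurements of the sampled curves and applying Horvitz–Thompson weights. Their main result is a central limit theorem in the space of continuous functions. We prove it without chaining, covering numbers or empirical process inequalities. Summation by parts and a union bound remove the measurement errors, and one application of the Cauchy–Schwarz inequality gives tightness of what remains. The theorem assumes a univariate central limit theorem, which the original proof applies to linear combinations of time points. We show that this assumption is necessary and sufficient, and that its printed form, for one time point at a time, is not sufficient. The same estimates prove the consistency of the covariance estimator and the validity of the confidence bands, with no condition on fourth order inclusion probabilities and no upper bound on the grid size.

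## 1. Introduction

When a population of curves is too large to be recorded in full, its mean can be estimated from a probability sample. Cardot and Josserand [7] studied the Horvitz–Thompson estimator for curves measured without error. Cardot, Degras and Josserand [5] allowed noisy measurements and added a local linear smoothing step. They obtained a central limit theorem (CLT) in the supremum norm and used it to justify simultaneous confidence bands.

The existing proofs rely on chaining. In [7], tightness comes from Kolmogorov's moment criterion. The proof in [5] computes covering numbers for two pseudo-metrics and uses two maximal inequalities from van der Vaart and Wellner [14], one for the sampling variability and one for the noise. It also imports bounds on the smoothing weights and their increments, and an entropy integral, from Tsybakov [13] and Degras [9]. For independent curves, the more recent analysis of Berger, Hermann and Holzmann [2] again controls the noise by Dudley's entropy bound.

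Our first contribution is a proof of the CLT that needs none of these results. Summation by parts bounds the smoothed noise, at all times at once, by the largest of finitely many Gaussian block sums. The smoother can then be discarded before any compactness question arises. The modulus of continuity of the remaining process is bounded by a single double integral, whose expectation involves only second order inclusion probabilities. Both devices are classical. Integration by parts against a kernel is used, for example, by Mack and Silverman [12]. The double integral bound is the quadratic case of the inequality of Garsia, Rodemich and Rumsey [10], and we prove the case we need in a few lines.

One hypothesis requires care. In [5], the assumption that the estimator obeys a CLT for real variables is printed for a single time point. The proof then invokes the Cramér–Wold device, which needs it for linear combinations of time points, and the proof in [7] applies the corresponding assumption explicitly to such combinations. We state the hypothesis in the form in which it is used. No strength is lost: this form is also necessary for the conclusion, and the theorem is false under the literal single-point reading.

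Our second contribution is to derive the other theorems of [5] from the same estimates. This avoids the fourth moment expansions and the random matrix theory used there. It also shows that the condition on fourth order inclusion probabilities, taken from Breidt and Opsomer [4] and assumed in [5, 6, 7], can be dropped in the present setting.

Section 2 defines the estimators and Section 3 states the results. Section 4 gives the counterexample to the single-point reading, and Section 5 contains some final comments. The theorems are proved in the Appendix.

## 2. Notations and estimators

Each unit $k$ of the population $U=\{1,\dots,N\}$ carries a deterministic continuous curve $X_k$ on $[0,T]$. The parameter of interest is $\mu_N=N^{-1}\sum_kX_k$. A sample of fixed size $n$ is drawn without replacement, and $I_k$ is the indicator that it contains $k$. We write
$$\pi_k=\mathbb E I_k,\qquad \pi_{kl}=\mathbb E(I_kI_l),\qquad \Delta_{kl}=\pi_{kl}-\pi_k\pi_l .$$
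On a grid $0=t_1<\dots<t_d=T$, a sampled unit yields the measurements $X_k(t_j)+\varepsilon_{jk}$. The error vectors $\varepsilon_k=(\varepsilon_{1k},\dots,\varepsilon_{dk})^\top$, $k\in U$, are independent of the sample.

The Euclidean, operator and supremum norms are denoted by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\infty$, and weak convergence by $\rightsquigarrow$.

### 2.1. Linear smoothers and the Horvitz–Thompson estimator

Let $h>0$ be a bandwidth. Let $K\ge0$ be a Lipschitz kernel that vanishes outside $[-R,R]$ and has $K(0)>0$. For $t\in[0,T]$, put
$$u_j=\frac{t_j-t}{h},\qquad m_l=\frac1{dh}\sum_{j=1}^du_j^lK(u_j),\qquad D=m_0m_2-m_1^2 .$$
The local linear weights are
$$W_j(t)=\frac{\phi_t(u_j)}{dh},\qquad \phi_t(u)=\frac{(m_2-m_1u)K(u)}{D},\tag{1}$$
and they sum to one. For $y\in\mathbb R^d$, let $Sy(t)=\sum_jW_j(t)y_j$. For a function $f$, we write $Sf$ for $S$ applied to $(f(t_j))_j$. The smoothed curves and the estimator of $\mu_N$ are
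$$\widehat X_k=SX_k+S\varepsilon_k,\qquad \widehat\mu_N=\frac1N\sum_k\frac{I_k}{\pi_k}\widehat X_k .\tag{2}$$
We shall compare $\sqrt N(\widehat\mu_N-\mu_N)$ with the error-free process
$$Z_N=\frac1{\sqrt N}\sum_k\Big(\frac{I_k}{\pi_k}-1\Big)X_k .$$

### 2.2. Covariance estimation

Let $\widehat{\mathbf X}(t)=(\widehat X_k(t))_{k\in U}$ and $\mathbf X(t)=(X_k(t))_{k\in U}$. The covariance estimator of [5] is
$$\widehat\gamma_N(s,t)=\frac1N\widehat{\mathbf X}(s)^\top A\,\widehat{\mathbf X}(t),\qquad A_{kl}=\frac{\Delta_{kl}}{\pi_{kl}}\,\frac{I_kI_l}{\pi_k\pi_l}.\tag{3}$$

## 3. Asymptotic theory

The design, the grid and the bandwidth depend on $N$, which tends to infinity. The letters $c$ and $C$ denote positive constants, not always the same, that do not depend on $N$, on the units or on the time arguments. We make the following assumptions.

**(A1)** (*Sampling design*) $n/N\ge c$, $\pi_k\ge c$, $\pi_{kl}\ge c$ and $n|\Delta_{kl}|\le C$ for $k\ne l$.

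**(A2)** (*Trajectories*) For some $\beta>1/2$, $|X_k(0)|\le C$ and $|X_k(t)-X_k(s)|\le C|t-s|^\beta$.

**(A3)** (*Grid*) $c\le d(t_{j+1}-t_j)\le C$ for $1\le j<d$.

**(A4)** (*Measurement errors*) The $\varepsilon_k$ are i.i.d. $N(0,\mathbf V_N)$, with $\|\mathbf V_N\|\le C$.

These are the assumptions of [5], except that their condition $d\log\log N/N\to0$ has been removed from (A3). As in [5], we assume throughout that the limit
$$\gamma(s,t)=\lim_{N\to\infty}\frac1N\sum_{k,l}\Delta_{kl}\frac{X_k(s)X_l(t)}{\pi_k\pi_l}=\lim_{N\to\infty}\operatorname{Cov}\big(Z_N(s),Z_N(t)\big)\tag{4}$$
exists for all $s,t$. We denote by $G$ a centered Gaussian process with covariance $\gamma$, and we put
$$r_N=\Big(\frac{\log d}{dh}\Big)^{1/2}.$$

### 3.1. Limit distribution of the Horvitz–Thompson estimator

For a linear combination of point evaluations $Lf=\sum_{i=1}^p\lambda_if(\tau_i)$, let $\gamma_L=\sum_{i,j}\lambda_i\lambda_j\gamma(\tau_i,\tau_j)$. Note that $L\widehat\mu_N$ is the Horvitz–Thompson estimator built on the real variable $L\widehat X_k$.

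**(A5)** (*Univariate CLT*) For every such $L$ with $\gamma_L>0$,
$$\frac{L\widehat\mu_N-L\mu_N}{\sqrt{\operatorname{Var}(L\widehat\mu_N)}}\rightsquigarrow N(0,1).$$

**Theorem 1.** *Assume (A1)–(A4), $\sqrt Nh^\beta\to0$ and $dh/\log d\to\infty$. Then, for large $N$,*
$$\Big(\mathbb E\big\|\sqrt N(\widehat\mu_N-\mu_N)-Z_N\big\|_\infty^2\Big)^{1/2}\le C\big(\sqrt Nh^\beta+r_N\big),\tag{5}$$
*and the sequence $\sqrt N(\widehat\mu_N-\mu_N)$ is tight in $C([0,T])$. Moreover,*
$$\sqrt N(\widehat\mu_N-\mu_N)\rightsquigarrow G\quad\text{in } C([0,T])$$
*if and only if (A5) holds.*

The "if" part is Theorem 1 of [5], with the same bandwidth conditions. By (5), assumption (A5) is equivalent to the CLT for the Horvitz–Thompson estimators of the bounded deterministic variables $LX_k$. It therefore holds whenever the design satisfies a CLT for bounded real variables with nondegenerate limiting variance, as simple random sampling without replacement does (Hájek [11]).

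### 3.2. Uniform consistency of the covariance estimator

**Theorem 2.** *Assume (A1)–(A4), $h\to0$ and $dh/\log d\to\infty$. Then $\mathbb E\|\widehat\gamma_N-\gamma\|_\infty^2\to0$.*

Theorem 2 of [5] also requires a condition on fourth order inclusion probabilities, labelled (A6) there, and $dh^{1+\alpha}\to\infty$ for some $\alpha>0$. The latter gives $dh\ge d^{\alpha/(1+\alpha)}$ for large $N$, so it is stronger than our bandwidth condition.

### 3.3. Confidence bands

Let $\sigma(t)=\gamma(t,t)^{1/2}$ and $\widehat\sigma_N(t)=\widehat\gamma_N(t,t)^{1/2}$. Let $\widehat G_N$ be, conditionally on $\widehat\gamma_N$, a centered Gaussian process with covariance $\widehat\gamma_N$. As in [5], this presupposes that $\widehat\gamma_N$ is nonnegative definite. Put
$$\widehat F_N(q)=\mathbb P\big(|\widehat G_N(t)|\le q\,\widehat\sigma_N(t)\ \ \forall t\ \big|\ \widehat\gamma_N\big),\qquad F(q)=\mathbb P\big(|G(t)|\le q\,\sigma(t)\ \ \forall t\big).$$

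**Theorem 3.** *Under the assumptions of Theorem 2, if $\min_t\sigma(t)>0$, then $F$ is continuous and $\sup_{q\ge0}|\widehat F_N(q)-F(q)|\to0$ in probability.*

The positivity of $\sigma$ is implicit in [5] and explicit in the analogous result of Cardot, Goga and Lardin [6]. It cannot simply be omitted. If all curves vanish, $\mathbf V_N$ is the identity and half of the units are drawn by simple random sampling, then $F(q)=1$ while $\widehat F_N(q)\le\mathbb P(|N(0,1)|\le q)$.

**Corollary 1.** *Assume (A5) and the conditions of Theorems 1 and 3. Let $0<\alpha<1$, and let $q_N$ be the $(1-\alpha)$-quantile of $\widehat F_N$. Then*
$$\mathbb P\Big(|\widehat\mu_N(t)-\mu_N(t)|\le q_N\frac{\widehat\sigma_N(t)}{\sqrt N}\ \ \forall t\in[0,T]\Big)\to1-\alpha .$$

## 4. A counterexample to the single-point reading

We construct an example in which all the printed hypotheses of Theorem 1 of [5] hold, including the CLT at every fixed $t$, but the limit process is not Gaussian.

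Let $T=1$, $a(t)=\max(1/2-t,0)$ and $b(t)=\max(t-1/2,0)$. Arrange the units in consecutive triples, and give the units of the $i$th triple the curves $(-1)^ia$, $(-1)^ib$ and the constant $(-1)^i$. Then (A2) holds with $\beta=1$. Use standard normal independent errors, an equispaced grid with $d=\lceil N^{3/4}\rceil$, and $h=N^{-2/3}$. All the conditions on the errors, the grid and the bandwidth are met.

Let $m=\lfloor N/6\rfloor\ge2$. Draw independently a fair sign $\kappa$ and two uniformly distributed $m$-element subsets $s_1,s_2$ of $\{1,\dots,2m\}$. From the $i$th triple, $i\le2m$, select

- the first unit if $i\in s_1$;
- the second unit if $i\in s_1$ and $\kappa=1$, or if $i\notin s_1$ and $\kappa=-1$;
- the third unit if $i\in s_2$.

The remaining units, at most five, are always selected. The sample size is fixed and $\pi_k\in\{1/2,1\}$. For $k\neq l$, we have $\Delta_{kl}=-1/\{4(2m-1)\}$ if $k$ and $l$ occupy the same position in two of the first $2m$ triples, and $\Delta_{kl}=0$ otherwise. Hence (A1) holds.

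For this design,
$$Z_N=B_{1,N}\,(a+\kappa b)+B_{2,N},\qquad B_{r,N}=\frac2{\sqrt N}\sum_{i\in s_r}(-1)^i .$$
Each $B_{r,N}$ is a centered and rescaled hypergeometric variable with variance $4m^2/\{N(2m-1)\}\to1/3$, and it converges in law to $N(0,1/3)$. Thus $\gamma(s,t)=\{a(s)a(t)+b(s)b(t)+1\}/3$, and (5) gives
$$\sqrt N(\widehat\mu_N-\mu_N)\rightsquigarrow Z=B_1(a+\kappa b)+B_2,$$
where $B_1,B_2\sim N(0,1/3)$ and $\kappa$ are independent.

Since $a(t)b(t)=0$, each $Z(t)$ has law $N(0,\gamma(t,t))$. By (5), $N\operatorname{Var}\widehat\mu_N(t)\to\gamma(t,t)\ge1/3$. The CLT therefore holds at every fixed $t$. However,
$$Z(0)+Z(1)-2Z(1/2)=\frac{1+\kappa}2B_1$$
vanishes with probability exactly $1/2$, so $Z$ is not Gaussian.

## 5. Concluding remarks

Apart from the lower bounds on inclusion probabilities, the design affects tightness only through a bound on the covariance matrix of the indicators $I_k$. The normality of the errors enters the proof of Theorem 1 only through a tail bound for weighted block sums.

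Asymptotic normality for real variables remains a property to be checked for each design. Chen [8] shows that it is not determined by the first and second order inclusion probabilities. Section 4 adds that it does not pass from single time points to their linear combinations. We have not addressed the choice of the bandwidth, for which we refer to [5].

## Appendix

Throughout, $N$ is large. We use the Arzelà–Ascoli, Prohorov, Slutsky and Cramér–Wold theorems in their textbook forms [3]. In particular, a tight sequence in $C([0,T])$ converges weakly as soon as its finite-dimensional distributions converge, and it remains tight after adding a term that tends to zero in probability.

### Proof of Theorem 1

Put $M_N=N^{-1}\sum_k(I_k/\pi_k)X_k$ and $w_k=I_k/(\pi_k\sqrt N)$. By (2) and the linearity of $S$,
$$\sqrt N(\widehat\mu_N-\mu_N)=\sqrt N\,(SM_N-M_N)+S\Big(\sum_kw_k\varepsilon_k\Big)+Z_N .\tag{6}$$
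We treat the three terms in turn. The estimates (7)–(13) below use only (A1)–(A4), $h\to0$ and $dh\to\infty$, so they also apply in the later proofs.

*The weights.* Fix $t$. By (A3), the gaps between consecutive $u_j$ lie between $c/(dh)$ and $C/(dh)$. The indices with $|u_j|\le R$ therefore form a block $\{j_0,\dots,j_1\}$ of length at most $Cdh$, and $m_0,m_1,m_2$ are bounded.

Choose $\delta>0$ such that $K\ge K(0)/2$ on $[-\delta,\delta]$. Once $2\delta h\le T$, one of the intervals $[-\delta,0]$ and $[0,\delta]$ is contained in $[u_1,u_d]$. Its first and last thirds each contain at least $c\,dh$ of the $u_j$, so
$$D=\frac1{(dh)^2}\sum_{i<j}K(u_i)K(u_j)(u_i-u_j)^2\ge c .$$
Hence the functions $\phi_t$ in (1) are bounded and Lipschitz, uniformly in $t$ and $N$. Also, each $W_j$ is continuous and $\sum_j|W_j(t)|\le C$.

*Bias term.* The weights sum to one and vanish when $|t_j-t|>Rh$. So, for any fixed $\theta>0$,
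$$|f(t)-f(s)|\le B|t-s|^\theta\ \text{ for all }s,t\quad\Longrightarrow\quad\|Sf-f\|_\infty\le CBh^\theta .\tag{7}$$
By (A1) and (A2), this applies to $M_N$ with $\theta=\beta$ and $B=C$, whatever the sample. The first term of (6) is thus at most $C\sqrt Nh^\beta$ in norm.

*Error term.* For $y\in\mathbb R^d$, let $\Lambda(y)$ be the maximum of $|\sum_{j\in J}y_j|$ over all blocks $J$ of at most $Cdh$ consecutive indices, with $C$ as in the bound on the length of $\{j_0,\dots,j_1\}$. Summation by parts gives
$$dh\,Sy(t)=\phi_t(u_{j_1})\sum_{i=j_0}^{j_1}y_i+\sum_{j=j_0}^{j_1-1}\big\{\phi_t(u_j)-\phi_t(u_{j+1})\big\}\sum_{i=j_0}^jy_i .$$
The absolute values of the coefficients add up to at most $\|\phi_t\|_\infty+2R\operatorname{Lip}(\phi_t)\le C$. Therefore
$$\|Sy\|_\infty\le\frac{C}{dh}\Lambda(y).\tag{8}$$

There are at most $d^2$ blocks. By (A4), each block sum of $\varepsilon_1$ is centered Gaussian with variance at most $v=Cdh$. The union bound gives
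$$\mathbb P\big(\Lambda(\varepsilon_1)^2>2v\{\log(2d^2)+x\}\big)\le e^{-x},\qquad x\ge0 .$$
So $\mathbb E\Lambda(\varepsilon_1)^4\le C(dh\log d)^2$, and (8) yields
$$\mathbb E\|S\varepsilon_1\|_\infty^4\le Cr_N^4 .\tag{9}$$

If $w$ is any random vector independent of the errors, then given $w$, the sum $\sum_kw_k\varepsilon_k$ has the law of $|w|\varepsilon_1$. Hence
$$\mathbb E\Big\|S\Big(\sum_kw_k\varepsilon_k\Big)\Big\|_\infty^2\le Cr_N^2\,\mathbb E|w|^2 .\tag{10}$$
In (6) we have $|w|\le C$. This proves (5).

*Main term.* Let $\xi_k=I_k/\pi_k-1$. By (A1), the covariance matrix of $\xi$ has bounded diagonal entries and off-diagonal entries of size at most $C/N$. Its absolute row sums, and hence its operator norm, are bounded:
$$\mathbb E(\xi^\top x)^2\le C|x|^2\qquad\text{for all }x\in\mathbb R^N .\tag{11}$$
We show that, for any random vectors $\xi$ satisfying (11), the processes $Z^\xi=N^{-1/2}\sum_k\xi_kX_k$ are tight.

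Fix $0<\theta<\beta-1/2$. For continuous $f$, define
$$H(f)^2=f(0)^2+\iint_{0<x<y<T}\frac{\{f(y)-f(x)\}^2}{(y-x)^{2+2\theta}}\,dx\,dy .$$
By (11) and (A2), $\mathbb EZ^\xi(0)^2\le C$ and $\mathbb E\{Z^\xi(y)-Z^\xi(x)\}^2\le C|y-x|^{2\beta}$. Since $2\beta-2-2\theta>-1$, Fubini's theorem gives
$$\mathbb EH(Z^\xi)^2\le C .\tag{12}$$

Next, fix $s<t$ and let $\bar f(y)$ be the average of $f$ over $[s,y]$. Then $\bar f(s+)=f(s)$ and $\bar f'(y)=(y-s)^{-2}\int_s^y\{f(y)-f(x)\}\,dx$. Integrating in $y$ and applying the Cauchy–Schwarz inequality, we get
$$|\bar f(t)-f(s)|\le\iint_{s<x<y<t}\frac{|f(y)-f(x)|}{(y-s)^2}\,dx\,dy\le H(f)\Big(\iint_{s<x<y<t}\frac{(y-x)^{2+2\theta}}{(y-s)^4}\,dx\,dy\Big)^{1/2}.$$
The last integral equals $(t-s)^{2\theta}/\{2\theta(3+2\theta)\}$. Reversing time on $[s,t]$ gives the same bound for $|\bar f(t)-f(t)|$. Thus
$$|f(t)-f(s)|\le CH(f)\,|t-s|^\theta .\tag{13}$$
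By (13) and the Arzelà–Ascoli theorem, each set $\{f:H(f)\le B\}$ is relatively compact. By (12), $Z^\xi$ lies outside it with probability at most $C/B^2$. This proves tightness of $Z^\xi$, in particular of $Z_N$, and by (5) of $\sqrt N(\widehat\mu_N-\mu_N)$.

*Identification of the limit.* By (4) and (5), both $N\operatorname{Var}(L\widehat\mu_N)$ and $N\,\mathbb E(L\widehat\mu_N-L\mu_N)^2$ tend to $\gamma_L$. So the convergence
$$\sqrt N\,L(\widehat\mu_N-\mu_N)\rightsquigarrow N(0,\gamma_L)$$
is automatic when $\gamma_L=0$, and is equivalent to the statement in (A5) when $\gamma_L>0$. By the Cramér–Wold theorem, (A5) is equivalent to the convergence of the finite-dimensional distributions to those of $G$. Given tightness, this is equivalent to weak convergence in $C([0,T])$. ∎

### Proof of Theorem 2

By (A1), the matrix $A$ in (3) has bounded diagonal entries and off-diagonal entries of size at most $C/N$. Thus $\|A\|\le C$ for every sample. Let
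$$\gamma_N^*(s,t)=N^{-1}\mathbf X(s)^\top A\,\mathbf X(t).$$

*Removing the noise.* Put $\rho_N^2=N^{-1}\sum_k\|\widehat X_k-X_k\|_\infty^2$. Since $|\mathbf X(t)|\le C\sqrt N$, bilinearity gives
$$\|\widehat\gamma_N-\gamma_N^*\|_\infty\le C(\rho_N+\rho_N^2).$$
By Jensen's inequality, (7) and (9), $\mathbb E\rho_N^4\le C(h^\beta+r_N)^4\to0$. It therefore suffices to prove the theorem for $\gamma_N^*$.

*Mean square convergence.* Fix $s,t$. By (4), $\mathbb E\gamma_N^*(s,t)\to\gamma(s,t)$. Separating the diagonal, we can write
$$\gamma_N^*(s,t)=\frac1N\sum_kb_kI_k+\frac1{N^2}\sum_{k,l}b_{kl}I_kI_l,$$
with deterministic, uniformly bounded coefficients and $b_{kk}=0$. By (11), any linear form in the $I_k-\pi_k$ with bounded deterministic coefficients has $L^2$ norm at most $C\sqrt N$. The first term thus has variance at most $C/N$.

For the second term, the identity $I_kI_l-\pi_k\pi_l=I_k(I_l-\pi_l)+\pi_l(I_k-\pi_k)$ and the bounds $I_k,\pi_l\le1$ give
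$$\Big|\sum_{k,l}b_{kl}(I_kI_l-\pi_k\pi_l)\Big|\le\sum_k\Big|\sum_lb_{kl}(I_l-\pi_l)\Big|+\sum_l\Big|\sum_kb_{kl}(I_k-\pi_k)\Big| .$$
The right-hand side is a sum of absolute values of $2N$ such linear forms, so its $L^2$ norm is at most $CN^{3/2}$. The second term is therefore within $CN^{-1/2}$ of a constant in $L^2$. Hence $\operatorname{Var}\gamma_N^*(s,t)\le C/N$, and $\gamma_N^*(s,t)\to\gamma(s,t)$ in $L^2$.

*Uniformity.* By (A2) and $\|A\|\le C$, the function $\gamma_N^*$ is $\beta$-Hölder with a deterministic constant independent of $N$. The same is then true of $\gamma=\lim\mathbb E\gamma_N^*$. For a fixed finite grid $\mathcal T\subset[0,T]^2$ of mesh $\delta$,
$$\|\gamma_N^*-\gamma\|_\infty\le\max_{\mathcal T}|\gamma_N^*-\gamma|+C\delta^\beta .$$
Take $L^2$ norms, let $N\to\infty$, and then let $\delta\to0$. ∎

### Proof of Theorem 3

*A representation of $\widehat G_N$.* Let $\mathcal D_N$ denote the sample together with all the errors. Let $P$ be the orthogonal projection of $\mathbb R^N$ onto the span of the vectors $\widehat{\mathbf X}(t)$, $t\in[0,T]$. Since $\widehat\gamma_N$ is nonnegative definite, so is $PAP$, and $\|PAP\|\le\nu$ for a constant $\nu$. Given $\mathcal D_N$, draw independently
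$$\zeta\sim N(0,PAP),\qquad\tilde\zeta\sim N(0,\nu\,\mathrm{Id}-PAP).$$
The process $N^{-1/2}\sum_k\zeta_k\widehat X_k$ is conditionally Gaussian with covariance $\widehat\gamma_N$, so we may take it as $\widehat G_N$. Then
$$\widehat G_N-Z^\zeta=(SZ^\zeta-Z^\zeta)+S\Big(N^{-1/2}\sum_k\zeta_k\varepsilon_k\Big).$$

Conditionally on $\mathcal D_N$, the vector $\zeta$ satisfies (11) with constant $\nu$. By (7), (12) and (13), the first term has expected norm at most $Ch^\theta$.

For the second term we use the standard Gaussian comparison argument (compare Anderson [1]). As $\tilde\zeta$ is centered given $(\mathcal D_N,\zeta)$, Jensen's inequality shows that replacing $\zeta$ by $\zeta+\tilde\zeta$ cannot decrease the expected norm. The conditional law of $\zeta+\tilde\zeta$ is $N(0,\nu\,\mathrm{Id})$, so this vector is independent of $\mathcal D_N$. Applying (10) with $w=N^{-1/2}(\zeta+\tilde\zeta)$, we obtain
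$$\mathbb E\|\widehat G_N-Z^\zeta\|_\infty\le C(h^\theta+r_N)\to0 .$$

*Conditional convergence.* By this bound and Theorem 2, every subsequence has a further subsequence along which, almost surely,
$$\|\widehat\gamma_N-\gamma\|_\infty+\mathbb E\big(\|\widehat G_N-Z^\zeta\|_\infty\,\big|\,\mathcal D_N\big)\to0 .$$
Fix such an outcome and work under the conditional laws. The processes $Z^\zeta$ are tight by (12) and (13), so the $\widehat G_N$ are tight as well. They are centered Gaussian with converging covariances. Hence $G$ has a continuous version and $\widehat G_N\rightsquigarrow G$. Since $\widehat\sigma_N\to\sigma>0$ uniformly,
$$\|\widehat G_N/\widehat\sigma_N\|_\infty\rightsquigarrow\|G/\sigma\|_\infty .$$
Weak convergence to a continuous distribution function is uniform (Pólya's theorem). It only remains to prove that $F$ is continuous.

*Continuity of $F$.* This fact is classical (see Ylvisaker [15]), and the argument is short. Let $\Gamma=G/\sigma$. Cover $[0,T]$ by finitely many closed intervals $E$, each containing a point $\tau$ such that $\varrho(t)=\mathbb E\{\Gamma(t)\Gamma(\tau)\}\ge1/2$ on $E$. The process $\Gamma-\varrho\,\Gamma(\tau)$ is independent of $\Gamma(\tau)$. Given this process, $\max_E\Gamma$ is a strictly increasing function of the standard normal variable $\Gamma(\tau)$, so its law has no atom. The same holds for $\max_E(-\Gamma)$. Being the maximum of finitely many atomless variables, $\|\Gamma\|_\infty$ has no atom. ∎

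### Proof of Corollary 1

Let $Q_N=\|\sqrt N(\widehat\mu_N-\mu_N)/\widehat\sigma_N\|_\infty$, which is well defined with probability tending to one. By Theorems 1 and 2, $Q_N\rightsquigarrow\|G/\sigma\|_\infty$. As $F$ is continuous, $F(Q_N)$ converges in law to the uniform distribution on $[0,1]$. By Theorem 3, $F(q_N)\to1-\alpha$ in probability. The coverage event $\{Q_N\le q_N\}$ contains $\{F(Q_N)<F(q_N)\}$ and is contained in $\{F(Q_N)\le F(q_N)\}$. Both of these events have probability tending to $1-\alpha$. ∎

## References

[1] Anderson, T.W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

[2] Berger, M., Hermann, P. and Holzmann, H. (2023). From dense to sparse design: Optimal rates under the supremum norm for estimating the mean function in functional data analysis. arXiv:2306.04550.

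[3] Billingsley, P. (1968). *Convergence of Probability Measures*. New York: Wiley.

[4] Breidt, F.J. and Opsomer, J.D. (2000). Local polynomial regression estimators in survey sampling. *Ann. Statist.* **28** 1026–1053.

[5] Cardot, H., Degras, D. and Josserand, E. (2013). Confidence bands for Horvitz–Thompson estimators using sampled noisy functional data. *Bernoulli* **19** 2067–2097. arXiv:1105.2135.

[6] Cardot, H., Goga, C. and Lardin, P. (2013). Uniform convergence and asymptotic confidence bands for model-assisted estimators of the mean of sampled functional data. *Electron. J. Stat.* **7** 562–596. arXiv:1204.6382.

[7] Cardot, H. and Josserand, E. (2011). Horvitz–Thompson estimators for functional data: Asymptotic confidence bands and optimal allocation for stratified sampling. *Biometrika* **98** 107–118. arXiv:0912.3891.

[8] Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.

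[9] Degras, D. (2011). Simultaneous confidence bands for nonparametric regression with functional data. *Statist. Sinica* **21** 1735–1765.

[10] Garsia, A.M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* **20** 565–578.

[11] Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* **5** 361–374.

[12] Mack, Y.P. and Silverman, B.W. (1982). Weak and strong uniform consistency of kernel regression estimates. *Z. Wahrsch. Verw. Gebiete* **61** 405–415.

[13] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. New York: Springer.

[14] van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes*. New York: Springer.

[15] Ylvisaker, D. (1968). A note on the absence of tangencies in Gaussian sample paths. *Ann. Math. Statist.* **39** 261–262.
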